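# Screening of Gluon Emission in Ultrarelativistic Nuclear Collisions: Exact Form Factors of the Expanding Final State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makhlin and Surdutovich argued that the scale of gluon emission in a nuclear collision is set by the plasmon mass of the final state, and they estimated this mass locally in time. We retain their mechanism, forward scattering on hard free-streaming gluons, and solve the emission problem to all orders in the density of the expanding medium. The medium enters through one constant, $\mu=\tau m^2(\tau)$. We find both boost-invariant radiation modes at arbitrary transverse momentum, with the memory of the medium kept in full. They give an explicit screened Lipatov vertex in the central rapidity region. For the collinear decay of a produced gluon, the splitting kernel is multiplied by a Gamow factor. This removes its end-point poles and fixes the effective energy cut-off at $\pi\mu$. If every gluon is screened by the harder ones, the perturbative spectrum is proved to give a finite multiplicity without an external cut-off.

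## I. INTRODUCTION

The purpose of this paper is to compute how the matter created in a nuclear collision limits its own production. In the scenario of Makhlin and Surdutovich [1], a gluon with transverse momentum $k$ is formed at a proper time $\tau\sim1/k$. The harder gluons are then already present, and forward scattering on them turns the emitted gluon into a plasmon. Its mass should replace the cut-offs of the evolution equations.

Reference [1] supported this picture by an estimate. The mass was computed at a fixed time and inserted into the mass-shell condition of the emitted gluon. The resulting evolution equation applied to the fragmentation region, and the central region was left open. A later paper by the same authors treated the quark mass, assuming that it varies slowly [2].

A fixed mass cannot give a quantitative answer. In a longitudinally expanding system, $m^2(\tau)=\mu/\tau$, so the mass changes substantially during the emission itself. It adds to the phase of the gluon the amount $\int d\tau\,m^2/2k=(\mu/2k)\ln\tau$. This is the phase of a Coulomb wave, with time in place of distance. Moreover, the response of the medium to one of the two polarizations is nonlocal in time. We shall see that this memory can be included exactly by the Laplace method familiar from the Coulomb problem [3].

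Several lines of work have approached the question. Eskola, Müller and Wang [4] fed a static Debye mass back into the minijet cross section and solved the resulting equations numerically. The classical theory of gluon production [5] is solved analytically when at least one nucleus is dilute [6], and the produced field then propagates in empty space (see Ref. [7] for the first saturation correction and for recent weak-field solutions). The fully nonlinear problem, including its plasmon mass, is studied numerically [8].

Romatschke and Rebhan [9] derived the hard-loop equations of the expanding plasma and found their late-time solutions at $k=0$. Rebhan and Steineder [10] extended the equations to $k\ne0$ and integrated them numerically. Nazarenko [11] obtained Whittaker functions for the initial fields in a medium described by local conductivities.

For fast partons, the effect of a constant mass is well known [12], and Zakharov [13] solved the case of a step in the mass. The formalism for an expanding medium is given in Ref. [14]. Vacuum-like emissions inside the medium are usually assigned the vacuum splitting kernel [15].

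We take the equations of motion and the initial data from these works. To our knowledge, the solution with memory at $k\neq0$, the three form factors below, and their consequences are new.

## II. OUTLINE OF THE CALCULATION, MAIN RESULTS, AND CONCLUSIONS

Our assumptions are the following.

(i) The hard gluons are color neutral on average, homogeneous and isotropic in the transverse plane, and boost invariant. They stream freely from the collision plane, so their rapidity $y$ equals the space-time rapidity $\eta$.

(ii) They act on the emitted field by forward scattering only, which is the collisionless hard-loop approximation.

(iii) The emitted field is weak enough to obey linear equations.

The word "exact" always refers to this theory. Its only parameter is

$$
\mu=\hat g\int\frac{d^2p}{p}\,\frac{dN_{\rm hard}}{d^2r\,dy\,d^2p},\qquad \hat g=\frac{g^2N_c}{N_c^2-1}. \tag{2.1}
$$

In Sec. III we derive the equations for the two modes excited by the initial longitudinal fields $E_0^a(\mathbf k)$ and $B_0^a(\mathbf k)$. They are solved in Sec. IV and Appendix 1. Our main result, obtained in Sec. V A, is the gluon spectrum

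$$
\frac{dN}{dy\,d^2k}=\frac{1}{4\pi^3k^2}\sum_a\Big[S_E(\lambda)\,|E_0^a(\mathbf k)|^2+S_B(\lambda)\,|B_0^a(\mathbf k)|^2\Big],\qquad\lambda=\frac\mu k, \tag{2.2}
$$

where

$$
S_E(\lambda)=\frac{1+e^{-\pi\lambda}}{2}\,\frac1{1+\lambda^2},\qquad 
S_B(\lambda)=\frac{1+e^{-\pi\lambda}}{2}\,|C(\lambda)|^2, \tag{2.3}
$$

$$
C(\lambda)=\int_0^1\frac{4t\,dt}{(1+t^2)^2}\left(\frac{1-t}{1+t}\right)^{i\lambda}e^{i\lambda t}. \tag{2.4}
$$

At $\mu=0$ this is the formula of Dumitru and McLerran [6]. For $\mu>0$ both factors are below one. At large $k$ they equal $1-\pi\mu/2k+O(k^{-2})$, so the leading correction is of first order in $1/k$. At small $k$,

$$
S_E\simeq\frac{k^2}{2\mu^2},\qquad S_B\simeq\frac{8k^4}{\mu^4}. \tag{2.5}
$$

The polarizations are screened with different powers, which no common effective mass can reproduce. In Sec. V B we compute the cut-off of the transverse logarithm.

In Sec. V C we add the hypothesis of Refs. [1,4] that each gluon is screened by all harder ones. Under this hypothesis, the multiplicity is finite whenever the unscreened $dN/d^2k$ grows at small $k$ as a power weaker than $k^{-6}$. The perturbative $k^{-4}$ spectrum is included.

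In Sec. VI we study the decay of a produced gluon of energy $\omega$ in the standard collinear approximation. The splitting kernel becomes

$$
{\cal K}(z,\omega)=P_{gg}(z)\,\frac{2\pi a}{e^{2\pi a}-1},\qquad a=\frac{\mu}{2\omega}\,\frac{1-z+z^2}{z(1-z)}, \tag{2.6}
$$

with $P_{gg}=(1-z)/z+z/(1-z)+z(1-z)$. It is integrable without a $(+)$-prescription. For $\omega\gg\mu$, the cut-off $\epsilon$ that Ref. [1] introduced for this decay takes the value $\epsilon/p^+=\pi\mu/\omega$.

These results confirm that the final state supplies the scale, but they change the account of which singularities it removes. In emission by the nuclei, the transverse logarithm is cut off and the rapidity logarithm survives. In the decay of a produced gluon, the energy logarithm is cut off and the angular one survives.

We do not claim a solution of full QCD. Collisions, stimulated emission, self-interaction of the soft field, and the rapidity-dependent instabilities of Refs. [9,10] are omitted. When $\mu$ is comparable with the hard momenta, as in a saturated system, these effects are not parametrically small.

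## III. THE EQUATIONS OF THE SOFT FIELD

### A. Basic definitions

We use the gauge $A^\tau=0$ and refer all vectors to the frame moving with rapidity $\eta$. At leading order, the field produced by two Lorentz-contracted nuclei does not depend on $\eta$ [5]. Consider a Fourier component $e^{i\mathbf k\cdot\mathbf r}$ with $\mathbf k$ along axis 1. Write $A_2=A$ and $A_z=\phi/\tau$, and omit the color index. Then

$$
E_2=-\dot A,\qquad B_z=ikA,\qquad E_z=-\dot\phi/\tau,\qquad B_2=-ik\phi/\tau. \tag{3.1}
$$

A free hard gluon conserves $\mathbf p_t$ and $w=\tau p_z$. Its distribution per spin and color state is $f=f_t(p_t)\,\delta(w)$. This is the limit $\tau_{\rm iso}\to0$ of the background of Ref. [9], at a fixed number of gluons. The linearized Vlasov equation and the induced current [9,16] are

$$
(\partial_\tau+ikv_1)\,\delta f=-g\Big[\mathbf F_t\cdot\frac{\partial f}{\partial\mathbf p_t}+\tau F_z\frac{\partial f}{\partial w}\Big],\qquad
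\mathbf j=\frac{2gN_c}{\tau}\int\frac{d^2p_t\,dw}{(2\pi)^3}\,\mathbf v\,\delta f, \tag{3.2}
$$

where $\mathbf F=\mathbf E+\mathbf v\times\mathbf B$. The asymptotic gluon mass [17] is

$$
m^2(\tau)=2g^2N_c\int\frac{d^3p}{(2\pi)^3}\frac fp=\frac\mu\tau,\qquad
\mu=2g^2N_c\int\frac{d^2p_t}{(2\pi)^3}\frac{f_t}{p_t}. \tag{3.3}
$$

This agrees with Eq. (2.1). Our $\mu$ is twice the parameter of the same name in Ref. [9].

### B. Initial data

At $\tau=0$ the medium is unpolarized, $\delta f=0$. The matching conditions on the light cone [5,6] leave only the longitudinal fields $E_0$ and $B_0$:

$$
\phi\simeq-\tfrac12E_0\tau^2,\qquad A(0)=B_0/ik. \tag{3.4}
$$

Up to signs, $E_0$ and $B_0$ are the contractions of $ig[\alpha_1^i,\alpha_2^j]$ with $\delta^{ij}$ and $\epsilon^{ij}$, where $\alpha_{1,2}^i$ are the fields of the two nuclei. The induced current found below is bounded as $\tau\to0$ and does not alter these conditions.

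One nucleus may be dense. After a gauge rotation by its Wilson line, the field is weak, and its initial data are given by Eqs. (24) and (25) of Ref. [6]. This rotation leaves the color-neutral $f$ and the condition $\delta f=0$ unchanged. Our results therefore hold to all orders in the field of that nucleus.

### C. The induced current

Equation (3.1) gives $\tau F_z=-(\partial_\tau+ikv_1)\phi$, so the second term of Eq. (3.2) integrates immediately. In the first term, $w=0$ and $\mathbf v=(\cos\theta,\sin\theta,0)$. The magnetic force drops out there because $\partial f/\partial\mathbf p_t$ is parallel to $\mathbf v$. Thus

$$
\delta f=g\phi\,f_t\,\delta'(w)-g f_t'\,\delta(w)\int_0^\tau d\tau'\,e^{-ik(\tau-\tau')\cos\theta}\,\mathbf v\cdot\mathbf E_t(\tau'). \tag{3.5}
$$

By parity in $w$, the first term contributes only to $j_z$ and the second only to $\mathbf j_t$. We use $v_z=w/(\tau p_t)+O(w^3)$ and $-\int d^2p_t\,f_t'=\int d^2p_t\,f_t/p_t$ to obtain

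$$
j_z=-\frac{\mu\phi}{\tau^2},\qquad j_2=\frac\mu\tau\int_0^\tau d\tau'\,K\big(k(\tau-\tau')\big)E_2(\tau'), \tag{3.6}
$$

$$
K(x)=\int_0^{2\pi}\frac{d\theta}{2\pi}\sin^2\theta\;e^{-ix\cos\theta}=\frac{J_1(x)}x .
$$

The field equations are $\dot E_z=ikB_2-j_z$ and $\tau^{-1}\partial_\tau(\tau E_2)=-ikB_z-j_2$. Put $x=k\tau$, $\phi=-\frac12E_0\tau^2\alpha(x)$ and $A=B_0\beta(x)/ik$. Then

$$
\alpha''+\frac3x\,\alpha'+\Big(1+\frac\lambda x\Big)\alpha=0,\qquad\alpha(0)=1, \tag{3.7}
$$

$$
(x\beta')'+x\beta=-\lambda\int_0^xdx'\,K(x-x')\,\beta'(x'),\qquad\beta(0)=1. \tag{3.8}
$$

We call these the electric and the magnetic mode, after the initial field that excites them.

Equation (3.8) has at most one solution that is continuously differentiable on $[0,\infty)$. Indeed, $|K|\le\frac12$, so one integration shows that the difference $D$ of two solutions obeys
$$|D'(x)|\le\tfrac12(x+\lambda)\int_0^x|D'|\,dx'.$$
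Gronwall's inequality then gives $D=0$. The same argument, applied to $\partial_\tau(\tau E_1)=-\tau j_1$, shows that $E_1$ is never excited.

## IV. EXACT MODES OF THE EXPANDING SYSTEM

### A. The electric mode

The substitution $\alpha=e^{-ix}W(\zeta)$, with $\zeta=2ix$, turns Eq. (3.7) into Kummer's equation,
$$\zeta W''+(3-\zeta)W'-\tfrac12(3+i\lambda)W=0.$$
The regular solution is

$$
\alpha(x)=e^{-ix}\,{}_1F_1\Big(\frac{3+i\lambda}2;\,3;\,2ix\Big). \tag{4.1}
$$

The large-argument expansion of Kummer's function [18] gives

$$
\alpha(x)=4\,{\rm Re}\,\frac{e^{ix}(2ix)^{(i\lambda-3)/2}}{\Gamma\big(\frac{3+i\lambda}2\big)}+O(x^{-5/2}).
$$

Here $|(2ix)^{i\lambda/2}|^2=e^{-\pi\lambda/2}$ and $|\Gamma(\frac{3+i\lambda}2)|^2=\pi(1+\lambda^2)/[4\cosh(\pi\lambda/2)]$. Hence

$$
\frac{x\alpha}2=\sqrt{\frac{2S_E}{\pi x}}\,\cos\Big(x+\frac\lambda2\ln2x+\delta_E\Big)+O(x^{-3/2}), \tag{4.2}
$$

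with $S_E$ from Eq. (2.3) and a constant phase $\delta_E$. The expansion may be differentiated.

### B. The magnetic mode

The memory term in Eq. (3.8) is a convolution, and the other coefficients are linear in $x$. The Laplace transform $\hat\beta(s)$ therefore obeys a first-order differential equation. Define

$$
R=\sqrt{s^2+1},\qquad u=R-s,\qquad\text{so that}\qquad \frac{du}{ds}=-\frac uR,\quad\frac sR=\frac{1-u^2}{1+u^2}. \tag{4.3}
$$

We take $R\sim s$ at infinity. Then $u$ maps the exterior of the segment $[-i,i]$ onto the unit disk, and $u$ is also the Laplace transform of $K$.

The left side of Eq. (3.8) transforms into $-s(s\hat\beta)'-\hat\beta'=-R(R\hat\beta)'$. Consequently,

$$
R\,\frac{d}{ds}(R\hat\beta)=\lambda u\,(s\hat\beta-1).
$$

For $Y(u)=R\hat\beta$ this reads

$$
\frac{dY}{du}+\lambda\,\frac{1-u^2}{1+u^2}\,Y=\lambda,\qquad Y(0)=1. \tag{4.4}
$$

Its solution is

$$
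Y(u)=e^{-\lambda\Phi(u)}\Big[1+\lambda\int_0^ue^{\lambda\Phi(u')}du'\Big],\qquad\Phi(u)=2\arctan u-u. \tag{4.5}
$$

The mode function is

$$
\beta(x)=\oint\frac{ds}{2\pi i}\,e^{sx}\,\frac{Y(u)}{R}, \tag{4.6}
$$

where the contour encircles $[-i,i]$. Since $Y/R=1/s+O(s^{-3})$ is analytic at infinity, $\beta$ is an entire function of exponential type with $\beta(0)=1$. All the steps can thus be reversed, and Eq. (4.6) is the unique solution of Eq. (3.8).

The late-time behavior comes from the branch points $s=\pm i$, or $u=\mp i$. Let $C$ denote the value of the bracket in Eq. (4.5) at $u=-i$. On the path $u'=-it$ we have $\Phi=-i\psi$, where

$$
\psi(t)=\ln\frac{1+t}{1-t}-t,\qquad\frac{dt}{d\psi}=\frac{1-t^2}{1+t^2}\equiv h(t). \tag{4.7}
$$

Because $h(0)=1$ and $h(1)=0$,

$$
C=1-i\lambda\int_0^1e^{-i\lambda\psi}dt=1+\int_0^1h\,\frac{d}{dt}e^{-i\lambda\psi}\,dt=-\int_0^1h'(t)\,e^{-i\lambda\psi}dt. \tag{4.8}
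$$

This is Eq. (2.4). In Appendix 1 we prove that

$$
\beta=\sqrt{\frac{2S_B}{\pi x}}\,\cos\Big(x+\frac\lambda2\ln2x+\delta_B\Big)+O(x^{-1}), \tag{4.9}
$$

and that $\beta'$ is given by the same formula with $\cos$ replaced by $-\sin$.

### C. Properties of the form factors

With $\psi$ as the integration variable, Eq. (4.8) becomes

$$
C(\lambda)=\int_0^\infty d\psi\,\rho(\psi)\,e^{-i\lambda\psi},\qquad\rho=-\frac{dh}{d\psi}=\frac{4t(1-t^2)}{(1+t^2)^3}. \tag{4.10}
$$

The function $\rho$ is a probability density. It is smooth, and it decays exponentially together with its derivatives. This has three consequences.

*1.* We have $|C|\le1$ and $|C|^2=1+O(\lambda^2)$. Both form factors are therefore below one for $\lambda>0$ and equal $1-\pi\lambda/2+O(\lambda^2)$. Their derivatives are bounded, since $|C'|\le\int\psi\rho\,d\psi=1$.

*2.* Near the origin, $\rho=4\psi+O(\psi^3)$. Repeated integration by parts gives $C=-4/\lambda^2+O(\lambda^{-4})$, which proves Eq. (2.5).

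*3.* The inequality $4t(1-t^2)\le(1+t^2)^2$ gives $\rho\le1$. The derivative of $\rho$ has the sign of $1-8t^2+3t^4$, which changes only once on $(0,1)$. One integration by parts yields $|C|\le\lambda^{-1}\int|d\rho|\le2/\lambda$. Thus

$$
S_E,\;S_B\le\min(1,\,4/\lambda^2). \tag{4.11}
$$

The limits (2.5) can be checked independently. For $\lambda\gg1$ and $x\ll1$, we set $K=\frac12$ and $x\beta=x$ in Eq. (3.8), and neglect 1 against $\lambda/x$ in Eq. (3.7). The solutions are

$$
\frac{x\alpha}2=\frac{J_2(2\sqrt{\lambda x})}{\lambda},\qquad\beta=1-\frac{2x}\lambda+\frac4{\lambda^2}\Big[1-J_0\big(\sqrt{2\lambda x}\big)\Big].
$$

The Bessel functions are the $k=0$ plasmons of Ref. [9]. Their adiabatic invariants, $x\times\text{frequency}\times\text{amplitude}^2$, are $1/(\pi\lambda^2)$ and $16/(\pi\lambda^4)$. Division by the vacuum value $2/\pi$ reproduces Eq. (2.5).

## V. SCREENED EMISSION IN THE CENTRAL REGION

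### A. The spectrum and the emission vertex

The field energy per unit rapidity is
$$\frac\tau2\int \frac{d^2k}{(2\pi)^2}\,\big(|\mathbf E|^2+|\mathbf B|^2\big).$$
For the magnetic mode, Eq. (4.9) gives

$$
\frac\tau2\,|B_0|^2(\beta'^2+\beta^2)\;\longrightarrow\;\frac{S_B|B_0|^2}{\pi k},\qquad\tau\to\infty. \tag{5.1}
$$

For the electric mode, $|B_2|=|E_0\,x\alpha/2|$ and $E_z=E_0(x^2\alpha)'/2x$. Equation (4.2) gives the limit $S_E|E_0|^2/\pi k$. The two modes have no field component in common, so they do not interfere. The mass vanishes at late times, and each quantum then carries energy $k$. Dividing by $k$, we obtain Eq. (2.2).

Suppose that both nuclei are dilute and supply gluons with momenta $\mathbf k_1$ and $\mathbf k_2=\mathbf k-\mathbf k_1$. Their fields point along these momenta, so $E_0\propto\mathbf k_1\cdot\mathbf k_2$ and $B_0\propto\mathbf k_1\times\mathbf k_2$, with the same coefficient up to a sign. The average over homogeneous sources is diagonal in $\mathbf k_1$. The squared Lipatov vertex [19] is therefore modified according to

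$$
\frac{k_1^2k_2^2}{k^2}\;\longrightarrow\;\frac{(\mathbf k_1\cdot\mathbf k_2)^2\,S_E(\mu/k)+(\mathbf k_1\times\mathbf k_2)^2\,S_B(\mu/k)}{k^2}. \tag{5.2}
$$

Under strong ordering, $k_1\ll k$, the average over the direction of $\mathbf k_1$ gives equal weights to the two terms. The number of gluons emitted by one rung of the ladder becomes

$$
dN=\frac{\alpha_sN_c}{\pi}\,dy\,\frac{dk^2}{k^2}\;\frac{S_E(\mu/k)+S_B(\mu/k)}2. \tag{5.3}
$$

The spectrum remains flat in $y$. The form factors change only the yield of gluons. The initial fields, and with them the structure functions of the nuclei, do not depend on $\mu$.

### B. The cut-off of the transverse logarithm

Both factors have the form $S=\frac12(1+e^{-\pi\lambda})\langle\cos\lambda\xi\rangle$. For $S_E$, the variable $\xi$ has the density $\frac12e^{-|\xi|}$. For $S_B$, it is the difference of two independent variables with density $\rho$. We use the exponential integral

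$$
\int_\varepsilon^\infty\frac{d\lambda}\lambda\,e^{-b\lambda}\cos\lambda\xi=-\ln\varepsilon-\gamma-\tfrac12\ln(b^2+\xi^2)+O\big(\varepsilon(b+|\xi|)\big)
$$

at $b=0$ and $b=\pi$, where $\gamma$ is Euler's constant. This gives

$$
\int_0^Q\frac{dk}k\,S\Big(\frac\mu k\Big)=\ln\frac Q{k_0}+O\Big(\frac\mu Q\Big),\qquad
\ln\frac{k_0}\mu=\gamma+\frac14\Big\langle\ln\big[\xi^2(\xi^2+\pi^2)\big]\Big\rangle. \tag{5.4}
$$

For the electric mode, $\langle\ln\xi^2\rangle=-2\gamma$ and $\langle\ln(\xi^2+\pi^2)\rangle=2\ln\pi+2\,{\rm Ci}(\pi)$. Its cut-off is therefore

$$
k_0=\mu\sqrt{\pi\,e^{\gamma+{\rm Ci}(\pi)}}\approx2.45\,\mu. \tag{5.5}
$$

### C. Self-screening

So far the medium was given. Following Refs. [1,4], we now let it consist of the produced gluons that are harder than the one being emitted. This closure is a hypothesis, since it uses the hard-loop response also for gluons of comparable momenta.

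Let $n_E(k)$ and $n_B(k)$ be the unscreened yields per unit area, rapidity and $k$, and put $n=n_E+n_B$. Equations (2.1) and (2.2) combine into

$$
\mu(k)=\hat g\int_k^\infty\frac{dq}q\sum_{X=E,B}n_X(q)\,S_X\Big(\frac{\mu(q)}q\Big). \tag{5.6}
$$

Assume that the yields are continuous and integrable at infinity, and that $n=O(k^{-p})$ at small $k$ for some $p<5$. In Appendix 2 we prove that Eq. (5.6) has a unique solution and that the screened multiplicity $N$ per unit area and rapidity is finite. If $n\le c/k^3$ for all $k$, which is the perturbative power, then

$$
N\le2\sqrt{2c/\hat g}. \tag{5.7}
$$

For pure powers $n_X\propto k^{-3}$ in a fixed ratio, uniqueness and dimensional analysis make $N$ exactly proportional to $\sqrt{c/\hat g}$. This is the scaling of final-state saturation [20], obtained here without imposing a saturation criterion. The feedback is needed for this result: at fixed $\mu$, the electric part of such a spectrum would still diverge logarithmically.

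## VI. THE EVOLUTION EQUATION WITH SCREENING

### A. The splitting amplitude

Consider a gluon created at $\tau=0$, with energy $\omega$ in the frame where its rapidity is zero. It splits into gluons with energy fractions $z$ and $1-z$ and relative transverse momentum $\kappa$.

We use two standard results of the collinear approximation. Forward scattering gives a fast gluon the mass (3.3) for any direction and polarization, even in an anisotropic medium [17]. A parton with energy $\omega_j$ and momentum $\kappa_j$ transverse to the jet axis then acquires the phase $\int d\tau\,[\kappa_j^2+m^2(\tau)]/2\omega_j$, while the vertex is unchanged [13]. The splitting probability is

$$
dP=\frac{\alpha_sN_c}{2\pi}\,P_{gg}(z)\,dz\,\frac{d\kappa^2}{\kappa^2}\;\Delta^2|M|^2,\qquad\Delta=\frac{\kappa^2}{2\omega z(1-z)}, \tag{6.1}
$$

$$
M=\int_0^\infty d\tau\,\exp\Big\{i\int^\tau d\tau'\Big[\Delta+\frac{m^2(\tau')}{2\omega}\Big(\frac1z+\frac1{1-z}-1\Big)\Big]\Big\}, \tag{6.2}
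$$

with the usual adiabatic damping at large $\tau$.

For $m^2=\mu/\tau$, the integrand is $\tau^{ia}e^{i\Delta\tau}$ up to a constant phase, with $a$ given by Eq. (2.6). Rotating the contour to the positive imaginary axis gives $M=(i/\Delta)^{1+ia}\,\Gamma(1+ia)$. Therefore

$$
\Delta^2|M|^2=e^{-\pi a}\frac{\pi a}{\sinh\pi a}=\frac{2\pi a}{e^{2\pi a}-1}\equiv G(2\pi a). \tag{6.3}
$$

This is the Gamow–Sommerfeld factor of a repulsive Coulomb potential [3]. It does not depend on $\kappa$, so it changes the coefficient of the collinear logarithm. A constant mass gives only a power correction at large $\kappa$.

The result does not rely on the singularity at $\tau=0$ or on an infinite lifetime of the medium. Suppose that $m^2=\mu/\tau$ only for $\tau_0<\tau<L$, that $m^2$ is any real integrable function before $\tau_0$, and that it vanishes after $L$. The early interval changes $M$ by at most $2\tau_0$. The late interval adds $\int_L^\infty e^{i\Delta\tau}(L^{ia}-\tau^{ia})\,d\tau$. Two integrations by parts bound this by $a(1+\sqrt{1+a^2})/(\Delta^2L)$. Hence

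$$
\Big|\,\Delta|M|-\sqrt{G(2\pi a)}\,\Big|\le2\Delta\tau_0+\frac{a(2+a)}{\Delta L}. \tag{6.4}
$$

At fixed $a$, Eq. (6.3) thus holds throughout the range $\tau_0\ll1/\Delta\ll L$.

### B. The kernel and its cut-off

For two successive splittings, the time integrals are restricted to $\tau_1<\tau_2$. After both contours are rotated, $\tau_j=i\sigma_j$, they converge absolutely. Apart from a common factor, the excluded region $\sigma_2<\sigma_1$ is bounded by $\int_0^\infty\sigma_1e^{-\Delta_1\sigma_1}d\sigma_1=\Delta_1^{-2}$. At fixed $a_1$ and $a_2$, the unrestricted product is of order $(\Delta_1\Delta_2)^{-1}$.

Strongly ordered splittings therefore factorize as in vacuum, with a relative error $O(\Delta_2/\Delta_1)$. Conservation of probability fixes the virtual term. In the leading-logarithmic approximation, with $\ell=\ln(1/\Delta\tau_0)$, the energy distribution of the gluons obeys

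$$
\frac{\partial{\cal N}(\omega,\ell)}{\partial\ell}=\frac{\alpha_sN_c}{2\pi}\int_0^1dz\Big[\frac2z\,{\cal K}\Big(z,\frac\omega z\Big)\,{\cal N}\Big(\frac\omega z,\ell\Big)-{\cal K}(z,\omega)\,{\cal N}(\omega,\ell)\Big]. \tag{6.5}
$$

The kernel (2.6) vanishes exponentially at $z=0$ and $z=1$, so the real and virtual terms are separately finite.

To find the effective cut-off, put $\delta=\pi\mu/\omega\ll1$. Then
$$2\pi a=\frac\delta z+\frac{\delta z}{1-z},\qquad P_{gg}=\frac1z+\frac1{1-z}-2+z(1-z).$$
The function $G(X)=X/(e^X-1)$ satisfies $0<G\le1$ and $|G'|\le\frac12$ for $X\ge0$. The regular part of $P_{gg}$ therefore integrates to $-11/6+O(\delta\ln\delta)$.

The two poles contribute equally. In the $1/z$ term we may replace $2\pi a$ by $\delta/z$, with an error of at most
$$\int_0^1dz\,\min\Big[\frac1z,\frac{\delta}{2(1-z)}\Big]=O(\delta\ln\delta).$$
The remaining integral is $\int_0^1G(\delta/z)\,dz/z=-\ln(1-e^{-\delta})$. Altogether,

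$$
-2N_c\int_0^1dz\,{\cal K}(z,\omega)=N_c\Big(\frac{11}3-4\ln\frac{\omega}{\pi\mu}\Big)+O(\delta\ln\delta). \tag{6.6}
$$

The corresponding quantity in Sec. VI A of Ref. [1] is $\beta_1=N_c[11/3-4\ln(p^+/\epsilon)]$, with $\epsilon$ undetermined. Comparison gives $\epsilon/p^+=\pi\mu/\omega$.

## APPENDIX 1. LATE-TIME BEHAVIOR OF THE MAGNETIC MODE

The only finite singular points of Eq. (4.4) are $u=\pm i$. Hence $\hat\beta$ continues analytically from the right across the open segment $(-i,i)$. We move the contour in Eq. (4.6) to the line ${\rm Re}\,s=-\varepsilon$, leaving two loops around horizontal cuts that end at $s=\pm i$. The vertical pieces have finite length and contribute $O(e^{-\varepsilon x})$. The two loops give complex conjugate contributions.

Near $s=i$, put $s=i+\sigma^2$. Both $R$ and $u$ are analytic in $\sigma$, and

$$
R=(2i)^{1/2}\sigma\,[1+O(\sigma^2)],\qquad\frac{1+iu}{1-iu}=\frac{(2i)^{1/2}}\sigma\,[1+O(\sigma)], \tag{A1.1}
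$$

with $\arg(2i)=\pi/2$. Equation (4.5) can be written as

$$
Y=Ce^{-\lambda\Phi}+\lambda e^{-\lambda\Phi}\int_{-i}^ue^{\lambda\Phi}du',\qquad e^{-\lambda\Phi}=e^{\lambda u}\Big(\frac{1+iu}{1-iu}\Big)^{i\lambda}. \tag{A1.2}
$$

The integrand is $(1-iu')^{i\lambda}$ times a function analytic at $-i$. Term-by-term integration shows that the second term of $Y$ is analytic at $u=-i$ and vanishes there. Consequently,

$$
\hat\beta=\sigma^{-1-i\lambda}H_1(\sigma)+H_2(\sigma),\qquad H_1(0)=C\,e^{-i\lambda}(2i)^{(i\lambda-1)/2}, \tag{A1.3}
$$

where $H_1$ and $H_2$ are analytic at $\sigma=0$.

By Watson's lemma for loop integrals [18], each power $(s-i)^{-\nu}$ contributes $e^{ix}x^{\nu-1}/\Gamma(\nu)$ to the asymptotic series. Thus

$$
\beta(x)=2\,{\rm Re}\,\frac{C\,e^{i(x-\lambda)}\,(2ix)^{(i\lambda-1)/2}}{\Gamma\big(\frac{1+i\lambda}2\big)}+O(x^{-1}). \tag{A1.4}
$$

Since $|\Gamma(\frac{1+i\lambda}2)|^2=\pi/\cosh(\pi\lambda/2)$, the squared amplitude is
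$$\frac{2}{\pi x}\,|C|^2e^{-\pi\lambda/2}\cosh\frac{\pi\lambda}2=\frac{2S_B}{\pi x}.$$
This proves Eq. (4.9). The transform of $\beta'$ is $s\hat\beta-1$, whose leading singularities are those of $\hat\beta$ multiplied by $\pm i$. This proves the formula for $\beta'$.

## APPENDIX 2. THE SELF-SCREENED MULTIPLICITY

By Sec. IV C, the form factors are bounded and Lipschitz continuous for $\lambda\ge0$. The integrand of Eq. (5.6) is therefore Lipschitz in $\mu$, with a constant proportional to $n(q)/q^2$. This weight is integrable on every interval $[k,\infty)$ with $k>0$. Picard iteration, started at infinity, converges on each such interval to the unique solution.

Exchanging the order of integration in Eq. (5.6), we find

$$
N=\int_0^\infty dk\sum_Xn_XS_X=\frac1{\hat g}\int_0^\infty\mu(k)\,dk. \tag{A2.1}
$$

The two bounds in Eq. (4.11) give

$$
\mu(k)\le\hat g\int_k^\infty\frac{dq}q\,n(q),\qquad-\frac{d\mu^3}{dk}\le12\,\hat g\,k\,n(k). \tag{A2.2}
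$$

The first makes the integral (A2.1) converge at infinity. At small $k$ we may assume $2<p<5$, since increasing $p$ only weakens the hypothesis. The second bound then gives $\mu=O(k^{(2-p)/3})$, which is integrable at zero. Hence $N$ is finite.

For $n\le c/k^3$, put $Q^4=\hat gc$. Equation (A2.2) becomes

$$
\mu(k)\le\min\Big[\frac{Q^4}{3k^3},\;\Big(\frac{12Q^4}k\Big)^{1/3}\Big].
$$

The two expressions are equal at $k_*^2=Q^2/\sqrt{18}$, where their common value $\mu_*$ satisfies $k_*\mu_*=\sqrt2\,Q^2$. The regions below and above $k_*$ contribute at most $\frac32k_*\mu_*$ and $\frac12k_*\mu_*$ to $\int\mu\,dk$. Thus $N\le2\sqrt2\,Q^2/\hat g$, which is Eq. (5.7).
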